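\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\bt}{\bm{t}}

\begin{document}

\title{Single-orbit determination of multi-time correlations\\ in stochastic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that one unstable periodic orbit of the Kalman map, used without weights, determines the correlations of any fixed order of a finite-state Markov process with positive transition probabilities. For every $r\ge2$ and every large $L$, there is an orbit of period $L$ that reproduces all joint probabilities of up to $r$ times with error $O(1/L)$, provided that the times lie in a window of length $(L/\ln^bL)^{1/(r-1)}$. Here $b$ depends only on $r$. This order of error is the smallest possible. Furthermore, almost any prescribed set of deviations of the size of the natural fluctuations is realized with the same accuracy. For this stronger statement the window is optimal up to a power of $\ln L$.
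\end{abstract}

\maketitle

\section{Introduction}

Unstable periodic orbits turn statistical questions about a chaotic system into calculations on closed trajectories. Usually many orbits are combined, with weights given by their instabilities~\cite{GOY,AAC} or fitted to data~\cite{PS}. It has also been observed, notably in turbulence~\cite{KK}, that one well-chosen orbit can give good averages. We ask how accurate a single orbit can be, and how many statistical quantities it can get right at once.

The question has a precise form for the Markov process
\begin{equation}
P_{n+1}^{(j)}=\sum_{k=1}^NH_{jk}P_n^{(k)} ,
\label{eq:markov}
\end{equation}
which Kalman~\cite{K} realized by a piecewise linear chaotic map. Kohda and Fujisaki~\cite{KF} proved that the map and the process share their double-time correlation functions. Kobayashi, Fujisaka and Miyazaki~\cite{KFM} extended this equivalence to large deviation statistics. They also found numerically, for two- and three-state examples and short lags, that periodic orbits approximate the double-time correlation function. In one example a single orbit of period 12 was enough. No error estimate was given, and correlations of higher order were not computed from orbits.

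A typical orbit of period $L$ carries the sampling error $L^{-1/2}$, as seen in the ensembles of long orbits studied by Lasagna~\cite{La}. Rotor walks reduce the error of occupation frequencies to $O(1/L)$~\cite{HP}. To treat a window of $T$ times in that way one passes to a chain with $N^T$ states, which limits the guarantee to $T=O(\ln L)$. For a fair coin and special periods, shift-register sequences reach much longer windows~\cite{Li}. They rely on finite-field arithmetic and do not accommodate a general transition matrix. Orthogonal arrays of strength $r$ with $T^{O(r)}$ rows~\cite{ABI,KLP} consist of many separate words with equiprobable symbols. Work on realizing given correlations~\cite{KLS,IKMU} constructs random processes, whose finite samples again have sampling errors.

We prove the following for every transition matrix with positive entries.
\begin{enumerate}
\item[(i)] For every order $r$ and every large $L$, one orbit of period $L$ gives all correlation functions of order at most $r$ with the optimal error $O(1/L)$, over a window of length $L^{1/(r-1)}$ up to logarithms. Thus nearly $L$ different statistics are each correct to within a bounded number of occurrences.
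\item[(ii)] Almost any prescribed deviations of natural size are realized with the same accuracy. This fails for windows longer by a suitable power of $\ln L$.
\end{enumerate}

Section~\ref{sec:results} states the results, Sec.~\ref{sec:orbit} constructs the orbit, and Sec.~\ref{sec:remarks} discusses the limits of the method. Appendix~\ref{app:A} proves the elementary statements of Sec.~\ref{sec:results}. Appendix~\ref{app:B} contains the probabilistic estimates, and Appendix~\ref{app:C} builds the adjustable part of the orbit.

\section{Statistical quantities of the stochastic process and of a single periodic orbit}
\label{sec:results}

Throughout, $N\ge2$, all $H_{jk}>0$, and $\bm P_*$ is the steady distribution of Eq.~(\ref{eq:markov}). Positive constants $C$ and $c$ depend only on $\hat H$ and $r$, and may change from line to line. With $\beta_{j,k}=(j-1+\sum_{l\le k}H_{lj})/N$, the Kalman map of $(0,1]$ is
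\begin{equation}
f(x)=\frac{k-1}{N}+\frac{x-\beta_{j,k-1}}{H_{kj}},\qquad \beta_{j,k-1}<x\le\beta_{j,k}.
\end{equation}
An orbit $x_t$ is in the state $s_t=j$ when $(j-1)/N<x_t\le j/N$.

For times $\bt=(t_1<\dots<t_k)$ and states $\bm j=(j_1,\dots,j_k)$, we compare the joint probability of the stationary process with the frequency along an orbit of period $L$:
\begin{align}
P(\bt,\bm j)&=P_*^{(j_1)}\prod_{i=2}^k(\hat H^{t_i-t_{i-1}})_{j_ij_{i-1}},\\
P^{\orb}(\bt,\bm j)&=\frac1L\#\{0\le t<L:\ s_{t+t_i}=j_i\text{ for all }i\}.
\end{align}

\begin{theorem}\label{thm:main}
For each $r\ge2$ there is an exponent $b=b(r)$ with the following property. Let $L$ be sufficiently large, depending on $\hat H$ and $r$, and put
\begin{equation}
T=\big\lfloor (L/\ln^bL)^{1/(r-1)}\big\rfloor .
\label{eq:T}
\end{equation}
Then the Kalman map has a periodic orbit of minimal period $L$ such that
\begin{equation}
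|P^{\orb}(\bt,\bm j)-P(\bt,\bm j)|\le C/L
\label{eq:main}
\end{equation}
for all $k\le r$, all $\bm j$, and all $\bt$ with $t_k-t_1\le T$.
\end{theorem}

Let the variable $u_t$ take the value $a^{(j)}\in[-1,1]$ in the state $j$. The characteristic function is $Z_q(n)=\langle\exp(q\sum_{m=0}^{n-1}u_m)\rangle$. Its growth rate $\phi(q)$ is the logarithm of the largest eigenvalue of the matrix $H_{jk}e^{qa^{(k)}}$~\cite{KFM}. We define $Z_q^{\orb}$ by averaging along the orbit, and $\phi^{\orb}$ by replacing $\hat H$ with the transition frequencies of the orbit.

\begin{corollary}\label{cor}
The orbit of Theorem~\ref{thm:main} has the following properties for all such variables at once. Every correlation function $\langle\delta u_{t_1}\cdots\delta u_{t_k}\rangle$ with $k\le r$ and times in a window of length $T$, where $\delta u=u-\langle u\rangle$, is reproduced with error $C/L$. Moreover, $|\phi^{\orb}(q)-\phi(q)|\le C/L$ for all real $q$, and
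\begin{equation}
\left|\frac{\partial^k}{\partial q^k}\,\frac1n\ln\frac{Z_q^{\orb}(n)}{Z_q(n)}\right|_{q=0}\le\frac{Cn^{k-1}}{L}\qquad(k\le r,\ n\le T).
\end{equation}
\end{corollary}

The differences in Eq.~(\ref{eq:main}) obey many linear relations, so we introduce coordinates free of these relations. Let $X_t=\bm e_{s_t}-\bm P_*$, where $\bm e_j$ is the $j$-th unit vector. We identify a vector whose entries sum to zero with its first $N-1$ entries, and form the product of prediction errors
\begin{equation}
V_{\bt}=X_{t_1}\otimes\bigotimes_{i=2}^k\big(X_{t_i}-\hat H^{t_i-t_{i-1}}X_{t_{i-1}}\big).
\label{eq:V}
\end{equation}
Its stationary mean is zero, because the last factor has zero mean given the earlier states.

A \emph{pattern} is a tuple $\bt$ modulo translation, of \emph{order} $k\le r$ and with $t_k-t_1\le T$. Only such tuples are considered below. Its \emph{gap} is $\min_i(t_{i+1}-t_i)$; for $k=1$ we define the gap to be $T$. Let $\mathcal V$ be the orthogonal sum of one copy of $(\mathbb R^{N-1})^{\otimes k}$ for each pattern, and regard $V_{\bt}$ as an element of the summand of its pattern. The \emph{deviation} of a cyclic word of length $L$ is
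\begin{equation}
\Theta=\sum_{\bt}V_{\bt}\in\mathcal V,
\end{equation}
where all $L$ translates of each pattern are included.

\begin{lemma}\label{lem:coordinates}
If $\|\Theta\|_\infty\le C$, then Eq.~(\ref{eq:main}) holds, with another constant.
\end{lemma}

For a random word the entries of $\Theta$ are of order $\sqrt L$. They can in fact be prescribed on that scale.

\begin{theorem}\label{thm:prescribed}
Let $\mathcal Q\subset\mathcal V$ be the cube $\|\Theta_0\|_\infty\le\sqrt L$.

(a) For the window (\ref{eq:T}), all but a fraction $o(1)$ of the points $\Theta_0\in\mathcal Q$ satisfy $\|\Theta-\Theta_0\|_\infty\le C$ for some orbit of minimal period $L$.

(b) If this holds for half of $\mathcal Q$ with some window $T$, then $T^{r-1}=O(L/\ln L)$.
\end{theorem}

Theorem~\ref{thm:main} itself is subject to the following limits. The second is a version of Rao's bound~\cite{Rao}.

\begin{proposition}\label{prop:limits}
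(a) For at least one of any two consecutive values of $L$, every orbit of period $L$ has an error of at least $c/L$ in Eq.~(\ref{eq:main}).

(b) If an orbit satisfies Eq.~(\ref{eq:main}) with some window $T$, then $T=O(L^{1/\lfloor r/2\rfloor}\ln L)$.
\end{proposition}

\section{Periodic-orbit determination of multi-time correlation functions}
\label{sec:orbit}

We start from a random word containing pieces that can be adjusted afterwards. This is the absorption principle of combinatorics~\cite{RRS}. The difficulty is that $\Theta$ is nonlinear in the adjustments, so that each correction creates new errors. We arrange that every adjusted piece, taken alone, is still distributed exactly as the stationary process. The new errors can then be estimated as ordinary fluctuations, although the pieces are strongly correlated with each other.

Put $\Lambda=\ln L$. The exponent in $\Lambda^{O(1)}$ depends only on $r$. A quantity is \emph{negligible} if it is $O(e^{-c\Lambda^2})$. All deviations below are bounded by a power of $L$, so they may be changed on events of negligible probability.

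\subsection{Size of a random deviation}

Let $\gamma$ be a standard Gaussian vector. We write $Y\prec\sigma$ if $Y$ can be coupled to a vector $Y'$ such that $\EE|Y-Y'|$ is negligible and
\begin{equation}
\EE\,\varphi(Y')\le\EE\,\varphi(\sigma\gamma)\quad\text{for all convex }\varphi .
\label{eq:convex}
\end{equation}
Three rules are verified in Appendix~\ref{app:B}.
\begin{enumerate}
\item[(D1)] If $Y_1\prec\sigma_1$ and $Y_2\prec\sigma_2$, then $Y_1+Y_2\prec\sigma_1+\sigma_2$, whatever their dependence.
\item[(D2)] If $Y\prec\sigma$ and the matrix $K$ is independent of $Y$, with $\|K\|\le\kappa$, then $KY\prec\kappa\sigma$.
\item[(D3)] Let $\zeta_t\in[-1,1]$ be martingale differences and $\Phi_t$ predictable vectors. If $\|\sum_t\Phi_t\Phi_t^{\top}\|\le\sigma^2$ outside a negligible event, then $\sum_t\Phi_t\zeta_t\prec2\sigma$.
\end{enumerate}
The next lemma comes from the solution of Talagrand's convexity problem by Hua, Song and Tudose~\cite{HST}. It is what allows a correction to look like fresh noise.

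\begin{lemma}\label{lem:gauss}
If $Y\prec\sigma$, one can construct from $Y$ and auxiliary randomness four standard Gaussian vectors $\gamma_1,\dots,\gamma_4$, in general dependent, such that $\EE|Y-\sigma\sum_j\gamma_j|$ is negligible.
\end{lemma}

All fluctuations will be estimated by one lemma.

\begin{lemma}\label{lem:noise}
Take $G$ independent stationary realizations, where $G$ is at most a power of $L$, and let $k\le r$. To the $g$-th realization attach sets $J_{g,1},\dots,J_{g,k}\subset[-4T,4T]$. They may be random, independent for different $g$ and independent of the realizations. Call $(g,\bt)$ selected if $t_i\in J_{g,i}$ for all $i$. Suppose that the expected number of selected pairs with any given pattern is at most $D$, and that $\prod_{i\le\max(1,k-1)}|J_{g,i}|\le p$ for all $g$. Then
\begin{equation}
\sum_{(g,\bt)\ \mathrm{selected}}V^{(g)}_{\bt}\prec C\Lambda^r\sqrt{D+p}.
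\end{equation}
\end{lemma}

\subsection{Adjustable pieces of an orbit}

We generate the process from independent \emph{drivers}, by the usual splitting of a transition matrix~\cite{Nu}. Let $\theta=\min H_{jk}$. The driver at time $t$ has four independent parts: a flag that marks a \emph{reset} with probability $\theta$, a uniform label $\iota_t\in\{1,\dots,N-1\}$, a fair sign $\tau_t$, and a random map of the state set.

At a reset, $s_t=\iota_t$ if $\tau_t=1$, and $s_t=N$ if $\tau_t=-1$. Call the law of this state $\pi$. At other times $s_t$ is the image of $s_{t-1}$ under the random map, which sends $j$ to $k$ with probability $(H_{kj}-\theta\pi_k)/(1-\theta)$. The transition matrix is then $\hat H$.

A site $t$ is \emph{free} if $t$ and $t+1$ are both resets. The sign at a free site affects only $s_t$, and there
\begin{equation}
X_t=\tfrac12\tau_t\bm e_{\iota_t}+(\text{a term independent of }\tau_t).
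\label{eq:free}
\end{equation}

A \emph{frame} of order $k$ is a doubly infinite sequence of independent drivers, together with disjoint random sets $S_1,\dots,S_k\subset[-3T,3T]$ that are independent of the drivers. A \emph{unit} consists of an even number of \emph{copies} of a frame. Each copy carries \emph{data} $d\in\{\pm1\}^{S_1}$ and has $2^{k-1}$ \emph{rows}, indexed by $\epsilon\in\{\pm1\}^k$ with $\prod_i\epsilon_i=1$. The row $\epsilon$ is the frame with the sign at each free site $t$ replaced by
\begin{equation}
\epsilon_1d_t\quad(t\in S_1),\qquad \epsilon_i\tau_t\quad(t\in S_i,\ i\ge2).
\end{equation}
This parity device is familiar from trades in design theory~\cite{GJ}. Initially, half of the copies carry $d=\tau|_{S_1}$ and half carry $d=-\tau|_{S_1}$.

The parts $[-4T,4T]$ of all rows are written consecutively into a cyclic sequence of drivers, which generates a cyclic word. Outside a negligible event, any $T$ consecutive drivers contain a reset, so the states on $[-3T,3T]$ are those of the row itself. Changing the data affects only tuples that meet $S_1$, and these lie in $[-3T,3T]$. Hence the change $\delta\Theta$ can be computed within the rows, and the changes made by different units add.

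An \emph{absorber} is a family of units with independent frames.

\begin{proposition}\label{prop:absorber}
There is an exponent $a=a(r)$ with the following property. If $L^{1/r}\le T\le L^{1/(r-1)}$ and $L$ is large, there is an absorber of total length at most $\Lambda^aT^{r-1}$, with at most $\Lambda^a$ rows per unit, that acts as follows. Let $Y\prec T^{(r-1)/2}$ be independent of its frames. Then the data can be chosen from $Y$, the frames and auxiliary randomness so that
\begin{equation}
Y+\delta\Theta\prec C\Lambda,\qquad \|Y+\delta\Theta\|_\infty\le C,
\end{equation}
the second bound holding outside a negligible event.
\end{proposition}

\subsection{Construction of the orbit}

An absorber contributes to the initial deviation, but needs an input independent of its frames. We therefore use two groups of absorbers and let each correct the other, as in cross-fitting in statistics~\cite{Ch}.

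\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:prescribed}(a)]
Put $a'=a+r+1$ and $b=2(a+a')+2$. Take two groups of
\begin{equation}
J=\big\lceil4\Lambda^{a'}(L/T^{r-1})^{1/2}\big\rceil
\end{equation}
independent absorbers each. Their total length is at most $C\Lambda^{a+a'-b/2}L=CL/\Lambda$. Arrange the groups on a circle of $L$ sites, separated by two spacers of independent drivers, each of length at least $L/4$. Cut the circle at the middles of the spacers. Write the initial deviation as $\Theta^{(1)}+\Theta^{(2)}$, according to the arc that contains $t_1$. After a change on a negligible event, $\Theta^{(1)}$ is independent of the frames of the second group, and conversely.

To estimate $\Theta^{(i)}$, divide its arc into intervals of $T$ values of $t_1$, with one possibly shorter. Outside a negligible event, the contribution of an interval is determined by a window of at most $3T$ consecutive drivers. Such a window meets at most two rows and never uses the same site of a frame twice. Given the flags and the sets $S_i$, its signs are independent and fair. Its drivers therefore have the original product law.

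A window shares a frame or a spacer site with at most $C\Lambda^a$ other windows. Greedy coloring divides the windows into $C\Lambda^a$ families, each mutually independent. Apply Lemma~\ref{lem:noise} to each family and order, with $D=L$ and $p=CT^{r-1}$. By (D1),
\begin{equation}
\Theta^{(1)},\Theta^{(2)}\prec\Lambda^{a'}\sqrt L .
\end{equation}

Let $\Theta_0$ be zero, or uniform on $\mathcal Q$ and independent of everything else. In both cases $\Theta_0\prec2\sqrt L$ by (D3). Use the absorbers of the first group in turn. Give each one the input $(\Theta^{(2)}-\Theta_0)/J$ plus the remainder $Y+\delta\Theta$ left by its predecessor. This input is independent of its frames, and its size is at most
\[
(\Lambda^{a'}+2)\sqrt L/J+C\Lambda\le T^{(r-1)/2}.
\]
Proposition~\ref{prop:absorber} applies at every turn. The last remainder equals $\Theta^{(2)}-\Theta_0$ plus all changes made by the first group. Treat $\Theta^{(1)}$ in the same way with the second group. Adding the two last remainders, we obtain $\|\Theta-\Theta_0\|_\infty\le C$ outside a negligible event.

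If the word has a period smaller than $L$, change one symbol. This alters the entries of $\Theta$ by at most $2r$. The new word has minimal period $L$, because $\sum_tX_te^{2\pi it/L}$ vanishes for every word of smaller period, and the change makes this sum nonzero.

Finally, compose the inverse branches of $f$ along the word. The result is an increasing affine contraction of the closure of the interval of the state $s_0$. It fixes the excluded left endpoint only if all symbols are $1$. Its fixed point therefore generates the required orbit. Fubini's theorem gives Theorem~\ref{thm:prescribed}(a), and Lemma~\ref{lem:coordinates} with $\Theta_0=0$ gives Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks and discussions}
\label{sec:remarks}

We have proved that a single periodic orbit of the Kalman map can carry all correlations up to any fixed order, with the smallest error that counting permits, over a window growing as a power of the period. This gives a rigorous form to the single-orbit approximation of Ref.~\cite{KFM} and extends it from double-time to multi-time correlations. The correlation functions are plain averages along the orbit, and no projection-operator approximation is involved.

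The window in Theorem~\ref{thm:prescribed} is fixed by information. There are about $T^{r-1}$ deviations to prescribe and only $N^L$ orbits to choose from. This argument does not apply to the single target $\Theta_0=0$. For that target and $r\ge3$, the best exponent lies between $1/(r-1)$ and $1/\lfloor r/2\rfloor$, and we have not determined it. We have also not optimized $b$.

The result is an asymptotic existence theorem. It does not say that an orbit found by a recurrence search will be this accurate. Positivity of $\hat H$, which is implicit in the slopes $H_{kj}^{-1}$ of the Kalman map, is used to obtain free sites at arbitrary positions. Processes with forbidden transitions, continuous states or continuous time would need a substitute for these sites.

\appendix

\section{Proofs of the statements in Sec.~\ref{sec:results}}
\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:coordinates}]
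The constant $1$ and the $N-1$ components of $X_t$ form a basis of the functions of $s_t$. Hence a bounded function of $s_{t_1},\dots,s_{t_k}$ is a combination of the components of $X_{t_1}\otimes\dots\otimes X_{t_k}$ and of functions of fewer times, with bounded coefficients.

Expand Eq.~(\ref{eq:V}). In any term other than $X_{t_1}\otimes\dots\otimes X_{t_k}$, let $i$ be the last factor in which the subtracted part is chosen. That term does not involve $s_{t_i}$. Thus $V_{\bt}$ differs from the plain product by bounded functions of fewer times. Its orbit average is $O(1/L)$ and its stationary mean is zero. Induction on $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A correlation function is a polynomial in joint probabilities, with bounded coefficients and a bounded number of terms. This gives the first claim. The transition frequencies are $H_{jk}[1+O(1/L)]$. The largest eigenvalue of a positive matrix is monotone and homogeneous in the entries, which gives the second claim.

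For $l\le r$, the $l$-th moment of $\sum_{m<n}u_m$ is at most $n^l$ in modulus, and its error is at most $Cn^l/L$. The $k$-th cumulant is a polynomial of weight $k$ in these moments, so its error is at most $Cn^k/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}(b)]
Let $m=\dim\mathcal V\ge\binom{T}{r-1}$. Comparing volumes gives $N^L(2C)^m\ge\frac12(2\sqrt L)^m$, and so $m=O(L/\ln L)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Put $P=P_*^{(1)}$. The distances of $LP$ and $(L+1)P$ from the integers sum to at least $\min(P,1-P)$. This proves (a).

For (b), let $l=\lfloor r/2\rfloor$. Choose $\ell=O(\ln L)$ so that the joint law of up to $r$ states at distinct multiples of $\ell$ is within $1/L$ of the product law. For each $l$-element set $S$ of multiples of $\ell$ in $[0,T]$, consider the function $t\mapsto\prod_{v\in S}X^{1}_{t+v}$ on the orbit, where $X^1$ is the first component of $X$. Let $m$ be the number of these functions. By Eq.~(\ref{eq:main}), their normalized Gram matrix $\Gamma$ equals $[P(1-P)]^lI$ up to $O(1/L)$ in each entry. Therefore
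\[
L\ge\operatorname{rank}\Gamma\ge\frac{(\operatorname{tr}\Gamma)^2}{\operatorname{tr}\Gamma^2}\ge\frac{c}{m^{-1}+L^{-2}} .
\]
Hence $m=\binom{\lfloor T/\ell\rfloor+1}{l}=O(L)$, which is (b).
\end{proof}

\section{Comparison with Gaussian vectors}
\label{app:B}

\subsection{The three rules}

Rule (D1) follows by writing $Y_1+Y_2$ as a convex combination of the vectors $(\sigma_1+\sigma_2)Y_i/\sigma_i$. For (D2), condition on $K$, add to $K\gamma$ an independent Gaussian vector of covariance $\kappa^2I-KK^{\top}$, and use Jensen's inequality.

For (D3), stop the sum before the norm of $Q_t=\sum_{v\le t}\Phi_v\Phi_v^{\top}$ exceeds $\sigma^2$. Let $Y_t$ be the partial sums. A centered variable in $[-1,1]$ is dominated in the convex order by a fair sign. For a standard normal variable $g$, a fair sign is the conditional mean of $\sqrt{\pi/2}\,g$ given $\operatorname{sgn}g$. It is therefore dominated by $2g$. It follows that
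\[
\EE\,\varphi\big(Y_t+2(\sigma^2I-Q_t)^{1/2}\gamma\big)
\]
is nonincreasing in $t$. It starts at $\EE\varphi(2\sigma\gamma)$, and by Jensen's inequality it ends above the mean of $\varphi$ at the stopped sum.

\subsection{Proof of Lemma~\ref{lem:gauss}}

The argument is that of Ref.~\cite{HST}, in the simpler form that suffices here. Take $\sigma=1$. Replace $Y'$ in Eq.~(\ref{eq:convex}) by its conditional mean given the cell of a fine finite partition that contains $Y$. We may then assume that $Y'$ is a function of $Y$, taking values $y_i$ with probabilities $p_i>0$. Note that $\EE Y'=0$.

For affine functions $\ell_i$ put
\begin{equation}
\Psi=\EE\ln\sum_ip_ie^{\ell_i(\gamma)}-\sum_ip_i\ell_i(y_i/2).
\end{equation}
Adding a common affine function to the $\ell_i$ leaves $\Psi$ unchanged, so assume $\sum_ip_i\ell_i=0$. Then $\psi=\max_i\ell_i$ is convex and nonnegative, and the last sum in $\Psi$ is
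\[
\tfrac12\sum_ip_i\ell_i(y_i)\le\tfrac12\EE\psi(Y')\le\tfrac12\EE\psi(\gamma).
\]
Thus $\Psi\ge\frac12\EE\psi(\gamma)+\ln\min_ip_i$. The quantity $\EE\psi(\gamma)$ is continuous and positively homogeneous in $(\ell_i)$, and vanishes only if all $\ell_i$ vanish. Hence $\Psi$ has a minimum.

At the minimum, the functions $F_i=p_ie^{\ell_i}/\sum_jp_je^{\ell_j}$ satisfy $\EE F_i(\gamma)=p_i$ and $\EE[\gamma F_i(\gamma)]=p_iy_i/2$. Couple $Y'$ and $\gamma$ by taking $Y'=y_i$ with probability $F_i(\gamma)$. Given $Y'=y_i$, the vector $\gamma$ has mean $y_i/2$, and its density relative to the standard Gaussian measure is the log-concave function $F_i/p_i$.

By Caffarelli's theorem~\cite{Ca}, every such law is the image of the standard Gaussian measure under a 1-Lipschitz map. Apply It\^o's formula to the heat extension of this map. We obtain $\gamma-y_i/2=\int_0^1U_t\,dW_t$, with $W$ a Brownian motion and $\|U_t\|\le1$. If $W'$ is an independent Brownian motion, then
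\[
\gamma_\pm=\int_0^1U_t\,dW_t\pm\int_0^1(I-U_tU_t^{\top})^{1/2}dW'_t
\]
are standard Gaussian vectors, by L\'evy's characterization. Finally $Y'=\gamma+\gamma-\gamma_+-\gamma_-$. \qed

\subsection{Two matrix estimates}

Let $Q_g$ be independent positive semidefinite $m\times m$ matrices with $\|Q_g\|\le\beta$ and $\|\sum_g\EE Q_g\|\le D$. The matrix Bernstein inequality~\cite{Tr} gives
\[
\Pr\Big(\Big\|\sum_g(Q_g-\EE Q_g)\Big\|\ge x\Big)\le2m\exp\Big(-\frac{x^2/2}{\beta D+\beta x/3}\Big).
\]
When $m$ is at most a power of $L$, it follows that outside a negligible event
\begin{equation}
\Big\|\sum_g(Q_g-\EE Q_g)\Big\|\le C\big(\Lambda\sqrt{\beta D}+\Lambda^2\beta\big).
\label{eq:bernstein}
\end{equation}
By truncation, this remains true if the $Q_g$ are bounded by a power of $L$ and $\|Q_g\|\le\beta$ fails with negligible probability.

Next let $k\ge2$, and let $x,f_1,\dots,f_{k-1}$ be finitely supported sequences. Put $F(n_1,\dots,n_{k-1})=\sum_tx_t\prod_if_i(t-n_i)$. The Fourier transform of $F$ is a product of transforms of $x$ and the $f_i$, so Parseval's identity gives
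\begin{equation}
\|F\|_2\le\|x\|_2\prod_{i<k}\|\hat f_i\|_\infty .
\label{eq:fourier}
\end{equation}
Suppose that $f_i$ consists of martingale differences in $[-1,1]$ on a given set of $m_i$ sites in $[-4T,4T]$. Azuma's inequality, applied on a grid of frequencies of polynomial size, shows that outside a negligible event
\begin{equation}
\|\hat f_i\|_\infty\le\Lambda\sqrt{m_i}.
\label{eq:azuma}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:noise}}

The innovations $\xi_t=X_t-\hat HX_{t-1}$ are martingale differences with components in $[-1,1]$. Telescoping gives
\begin{equation}
V_{\bt}=\sum_{\bm\eta}\bigotimes_{i=1}^k\hat H^{\eta_i}\xi_{t_i-\eta_i},
\end{equation}
where $\eta_1\ge0$ and $0\le\eta_i<t_i-t_{i-1}$ for $i\ge2$. The restriction on $\bm\eta$ depends only on the pattern. It makes the times $t_i-\eta_i$ strictly increasing.

On vectors of zero sum, $\|\hat H^\eta\|\le C(1-\theta)^\eta$. The terms with $\max_i\eta_i>\Lambda^2$ are therefore negligible. By (D1) and (D2), it suffices to fix $\bm\eta$ and one component of each innovation, and to estimate the sum of the scalar products $\prod_i\xi_{t_i-\eta_i}$, each placed at its pattern.

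Group this sum by $g$ and by the last time. Given the sets, it is a martingale sum $\sum_g\sum_{t\in J_{g,k}}\Phi_{g,t}\,\xi^{(g)}_{t-\eta_k}$. Put $Q_g=\sum_t\Phi_{g,t}\Phi_{g,t}^{\top}$, and let $F$ be a function of the pattern. Use the orthogonality of martingale differences and the bound $|\xi|\le1$ successively at the times $t_{k-1},\dots,t_1$. This gives
\[
\sum_g\EE\,F^{\top}Q_gF\le\EE\sum_{(g,\bt)\ \mathrm{selected}}F(\bt)^2\le D|F|^2 .
\]

For $k\ge2$, the map $x\mapsto\sum_tx_t\Phi_{g,t}$ is a coordinate projection of the map in Eq.~(\ref{eq:fourier}), with $f_i(t)=\xi_{t-\eta_i}$ on $J_{g,i}$ and zero elsewhere. By Eq.~(\ref{eq:azuma}), $\|Q_g\|\le p\Lambda^{2r-2}$ outside a negligible event. For $k=1$ we have $\|Q_g\|\le|J_{g,1}|\le p$ directly. Equation~(\ref{eq:bernstein}) now gives $\|\sum_gQ_g\|\le C(D+p\Lambda^{2r})$, and (D3) completes the proof. \qed

\section{Construction of the absorber}
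\label{app:C}

The absorber works in stages, indexed by a decreasing scale $M\le T$. A stage receives an error on patterns of gap at most $M$ and passes on an error on much smaller gaps. With an exponent $h\ge3$ to be fixed below, put
\begin{equation}
M'=\lceil M/\Lambda^2\rceil,\qquad \mu=\lceil M/\Lambda^h\rceil,\qquad \nu=MT^{r-2}.
\end{equation}
In this appendix, the exponents in $\Lambda^{O(1)}$ do not depend on $h$.

\subsection{One correction step}

\begin{lemma}\label{lem:step}
Let $M\le\Delta\le2M$ and $1\le k\le r$, with $M=T$ if $k=1$. Let $1\le\sigma\le L$ and $\omega=1+\sigma/\sqrt\nu$. There is a family of at most $\Lambda^{h+O(1)}T^{r-2}$ units of order $k$, each with at most $\Lambda^{O(1)}\omega$ rows, that acts as follows. Let $Y\prec\sigma$ be independent of the frames and supported on patterns of order $k$ and gap at most $\Delta$. Then the data can be chosen so that
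\[
Y+\delta\Theta=Y_{\rm same}+Y_{\rm high}+Y_{\rm short},
\]
where the three terms have the following properties.
\begin{enumerate}
\item[(a)] $Y_{\rm same}$ is supported on order $k$ and gaps less than $\Delta+M'$. If $\sigma\ge\Lambda^{r+2}$, then $Y_{\rm same}\prec\sigma/2$. Otherwise $Y_{\rm same}\prec C$, and $\|Y_{\rm same}\|_\infty\le5$ outside a negligible event.
\item[(b)] $Y_{\rm high}\prec\Lambda^{O(1)}\omega\sqrt\nu$ is supported on orders greater than $k$ and gaps less than $\Delta+M'$.
\item[(c)] $Y_{\rm short}\prec\Lambda^{O(1)}\omega\sqrt{\mu T^{r-2}}$ is supported on gaps less than $M'$. It vanishes if $\mu=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The frames.} Take the intervals $I_1=[1,M']$, $I_2=[1,M'+\Delta]$, and $I_i=[-3T,3T]$ for $i\ge3$. In each of $G$ frames, choose independent uniform subsets $S_i'\subset I_i$ of sizes $m_i$. Let $S_i$ be $S_i'$ with the earlier sets removed. We require $1\le m_i\le\max(1,|I_i|/2r)$. For distinct points $v_i\in I_i$, the probability that $v_i\in S_i$ for all $i$ then lies between $2^{-k}$ and $1$ times $\prod_i(m_i/|I_i|)$.

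Put $R=\Lambda^{2r+2}$. Let $w=\min(\nu,\sigma^2/\Lambda^{2r+4})$ if $\sigma\ge\Lambda^{r+2}$, and $w=1$ otherwise. For $k\ge2$, take $m_1=\mu$, and choose the other sizes so that
\[
p=m_2\cdots m_k\asymp\min(w,MT^{k-2}),
\]
with all of them equal to $1$ if $w=1$. Take $G=\lceil RwMT^{k-2}/(p\mu)\rceil$. For $k=1$, take $p=m_1=\min(\lceil w\rceil,\mu)$ and $G=\lceil Rw/m_1\rceil$. In both cases
\begin{equation}
D:=\frac{Gm_1\cdots m_k}{MT^{k-2}}\asymp Rw,\qquad p\le Cw,\qquad Gm_1\le CR\nu,
\label{eq:parameters}
\end{equation}
and $G\le CR\nu/\mu\le\Lambda^{h+O(1)}T^{r-2}$.

\emph{The effect of the data.} Consider a tuple that meets $S_1$. If it has at least two points in $S_1$, assign its change to $Y_{\rm short}$. Suppose now that it has exactly one. If its order exceeds $k$, and it meets $S_2$ or $k=1$, assign its change to $Y_{\rm high}$. These terms have the supports stated in (b) and (c).

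Every remaining tuple either misses some $S_i$ with $i\ge2$, or has order $k$ with one point in each $S_i$. In the first case, reversing $\epsilon_1$ and $\epsilon_i$ together shows that the sum over the rows of a copy is independent of the data. In the second case, $V_{\bt}$ is multilinear in the signs at its free sites. The only monomial containing the data that survives the sum over $\epsilon$ is the product of all $k$ signs. By Eq.~(\ref{eq:free}) and the expansion in the proof of Lemma~\ref{lem:coordinates}, its coefficient is $2^{-k}$ times the tensor product of the vectors $\bm e_{\iota_{t_i}}$.

Thus a copy in the $g$-th unit contributes the linear term
\begin{equation}
A_gd=\frac12\sum_{\bm v}d_{v_1}\tau_{v_2}\cdots\tau_{v_k}\,\bm e(\bm v).
\end{equation}
The sum is over free sites $v_i\in S_i$ whose mutual distances are at most $T$, and $\bm e(\bm v)$ is the basis vector of $\mathcal V$ given by their pattern and labels. The initial data sum to zero over the copies. Hence, with $A=(A_1,\dots,A_G)$,
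\begin{equation}
Y_{\rm same}=Y+Ax,
\end{equation}
where $x\in\mathbb R^{Gm_1}$ is the sum of the new data over the copies. The range of $A$ has the support stated in (a).

\emph{The linear response.} Let $\mathcal T$ be the subspace of order $k$ and gap at most $\Delta$. Averaging over the signs shows that $\Sigma=\EE AA^{\top}$ is diagonal. Its entry at $\bm e$ is one quarter of the expected number of terms with $\bm e(\bm v)=\bm e$ in all $G$ frames. A pattern has at most $k!M'$ placements with $v_1\in I_1$, so every entry is at most $CD$.

A pattern in $\mathcal T$ has at least $M'$ placements with $v_i\in I_i$ for all $i$. Indeed, put the left point of a closest pair anywhere in $I_1$, and take the right point as $v_2$. For $k=1$ the claim is immediate. The sites of a placement are free, with specified labels, with probability at least $\theta^{2k}N^{-k}$. Hence the entries of $\Sigma$ on $\mathcal T$ are at least $cD$.

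For $k\ge2$, split $A_g$ according to the labels and the ordering of the $v_i$. Equations~(\ref{eq:fourier}) and (\ref{eq:azuma}) give $\|A_g\|^2\le Cp\Lambda^{2r-2}$ outside a negligible event. For $k=1$ this bound is immediate. Equations~(\ref{eq:bernstein}) and (\ref{eq:parameters}) then show that, outside a negligible event,
\begin{equation}
\|AA^{\top}-\Sigma\|\le CD/\Lambda,\qquad \|A\|^2\le CD .
\label{eq:good}
\end{equation}

\emph{The choice of the data.} By Lemma~\ref{lem:gauss}, $Y$ equals $Y'=\sigma\sum_{j=1}^4\gamma_j$ up to a negligible remainder. The $\gamma_j$ are standard Gaussian vectors in $\mathcal T$, jointly independent of the frames. We define a contraction $K:\mathcal T\to\mathbb R^{Gm_1}$ that depends only on the frames, taking $K=0$ if Eq.~(\ref{eq:good}) fails.

If $\sigma\ge\Lambda^{r+2}$, let $\kappa=c\sqrt D$ with $c$ small, and put
\begin{equation}
K=-\kappa A^{\top}(\Sigma|_{\mathcal T})^{-1},\qquad
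\gamma_j^\pm=K\gamma_j\pm(I-KK^{\top})^{1/2}\gamma_j',
\end{equation}
where the $\gamma_j'$ are new independent standard Gaussian vectors. Given the frames, each $\gamma_j^\pm$ is standard Gaussian.

If $\sigma<\Lambda^{r+2}$, every column of $A$ is zero or $\pm\frac12$ times a basis vector. By Eq.~(\ref{eq:good}), every basis vector of $\mathcal T$ occurs. Choose one column for each. Let $K$ be the corresponding signed coordinate embedding, with signs chosen so that $AK=-\frac12I$. Put $\kappa=\frac12$ and $\gamma_j^\pm=K\gamma_j$.

In both cases, each of the eight vectors $\gamma_j^\pm$ has independent symmetric entries given the frames. With $\alpha=\sigma/2\kappa$,
\begin{equation}
\alpha\sum_{j,\pm}\gamma_j^\pm=KY'/\kappa .
\end{equation}
Let $B=2\lceil\alpha\Lambda\rceil$, so that $B\le\Lambda^{O(1)}\omega$. Each unit has $8B$ copies, with $B$ of them assigned to each of the eight vectors.

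Round each entry of $\alpha\gamma_j^\pm$ to the nearest even integer. If its modulus exceeds $B$, an event of negligible probability, use zero instead. At the corresponding site, write into the $B$ copies a uniformly random list of signs with this sum, independently for different sites. By symmetry, \emph{the data of any one copy index are independent fair signs, given all the frames.}

Outside a negligible event, $x=KY'/\kappa+\rho$, where $\rho$ is the sum of the eight vectors of rounding errors. Given the frames, each of these has independent symmetric entries in $[-1,1]$.

\emph{Proof of (a).} If $\sigma\ge\Lambda^{r+2}$, then up to a negligible remainder
\[
Y_{\rm same}=(\Sigma-AA^{\top})(\Sigma|_{\mathcal T})^{-1}Y'+A\rho .
\]
By (D1)--(D3) and Eq.~(\ref{eq:good}), its size is at most $C\sigma/\Lambda+C\sqrt D$. Since $D\le CRw\le C\sigma^2/\Lambda^2$, this is at most $\sigma/2$.

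If $\sigma<\Lambda^{r+2}$, then $Y_{\rm same}=A\rho$ up to a negligible remainder, and $\rho$ is supported on the chosen columns. Given the frames, $A\rho$ is a sum of eight vectors, each with independent symmetric entries bounded by $\frac12$. This proves (a).

\emph{Proof of (b) and (c).} Fix a copy index and a row index $\epsilon$. Both before and after the data are changed, the corresponding rows of the $G$ units are independent stationary realizations, independent of the sets $S_i$. The tuples assigned to $Y_{\rm high}$ or $Y_{\rm short}$ split into boundedly many product families. Each factor is $S_1$, $S_2$, or the rest of $[-4T,4T]$. Lemma~\ref{lem:noise} therefore applies to each family.

For $Y_{\rm high}$, one factor is $S_1$, so the expected number of selected pairs of a pattern is at most $Gm_1\le CR\nu$. If $k\ge2$, two factors have size at most $3M$, and one of them is not the last. The product of sizes in Lemma~\ref{lem:noise} is then at most $C\nu$. For $k=1$ this also holds, because $\nu=T^{r-1}$.

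For $Y_{\rm short}$, two factors equal $S_1$. The expected number of selected pairs is at most
\[
Gm_1^2/M'\le CR\Lambda^2\mu T^{r-2},
\]
and the product of sizes is at most $C\mu T^{r-2}$. There are no such tuples if $\mu=1$.

Summing over the $O(B)$ copy and row indices by (D1) proves (b) and (c).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:absorber}}

A stage at scale $M$ receives an error $Y\prec\sqrt\nu$ supported on gaps at most $M$. The hypothesis provides this for the first stage, $M=T$. Treat the orders $k=1,\dots,r$ in increasing order, omitting $k=1$ after the first stage.

The error of order $k$ consists of that part of $Y$ and of the order-$k$ parts of the terms $Y_{\rm high}$ produced so far in the stage. Suppose that its size is $\sigma_k=\Lambda^{O(1)}\sqrt\nu$. Apply Lemma~\ref{lem:step} with $\sigma=\sigma_k,\sigma_k/2,\dots$, each time to the preceding $Y_{\rm same}$ and with new units. End with the first step at which $\sigma<\Lambda^{r+2}$.

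This takes $O(\Lambda)$ steps, each with $\omega\le\Lambda^{O(1)}$. By (b) and (D1), the bound $\sigma_{k+1}=\Lambda^{O(1)}\sqrt\nu$ follows. The exponents remain bounded because there are only $r$ orders. Each step increases the bound $\Delta$ on the gaps by at most $M'-1\le M/\Lambda^2$, so $\Delta\le2M$ throughout the stage. Every input depends only on the original input, earlier frames and earlier auxiliary randomness. It is therefore independent of the frames about to be used.

Two errors remain at the end of the stage. The first is the sum $F$ of the last terms $Y_{\rm same}$ of the different orders. It is supported on gaps at most $2M$ and satisfies $F\prec C$. Outside a negligible event, $\|F\|_\infty\le5$. The second is the sum of all terms $Y_{\rm short}$. Its size is at most $\Lambda^{h_0}\sqrt{\mu T^{r-2}}$, where $h_0\ge0$ depends only on $r$ and not on $h$. We now fix $h=2h_0+3$.

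If $\mu=1$, the second error vanishes. We keep $F$ and stop.

If $\mu\ge2$, then $\mu\le2M'\Lambda^{2-h}$ and $M'\ge\Lambda$. Keep the part of $F$ with gaps greater than $M'$, and add the rest of $F$ to the second error. The size of this sum is at most
\[
(2/\Lambda)^{1/2}\sqrt{M'T^{r-2}}+C\le\sqrt{M'T^{r-2}} ,
\]
and it is supported on gaps at most $M'$. It is thus an admissible input for a stage at scale $M'$.

There are $O(\Lambda)$ stages, so the kept errors have total size at most $C\Lambda$. A pattern keeps an error only from the last stage and from stages with $M'<\text{gap}\le2M$. There are at most two stages of the latter kind, since $M'\le M/2$. Hence $\|Y+\delta\Theta\|_\infty\le15$ outside a negligible event.

Altogether there are $O(\Lambda^2)$ steps, and the negligible remainders of these steps add. Each step uses at most $\Lambda^{h+O(1)}T^{r-2}$ units, each unit has at most $\Lambda^{O(1)}$ rows, and each row has length $8T+1$. These numbers are fixed before any frame is drawn. This gives the required bounds on the absorber. \qed

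\end{document}
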